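\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\F}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\FS}[1]{\|#1\|_{\mathrm{F}}^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\opt}{opt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Optimal Communication Bound\\ for Distributed Principal Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A matrix $A\in\R^{m\times n}$ is spread over $s$ machines, which must agree on a matrix $U$ with $k$ orthonormal columns such that
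\[
\FS{A-UU\tp A}\le(1+\eps)\,\FS{A-A_k},
\]
where $A_k$ is a best rank-$k$ approximation of $A$. Boutsidis, Woodruff and Zhong determined the communication that this takes. We give short, self-contained proofs of both halves of their theorem.
\begin{enumerate}
\item In the arbitrary partition model, $O(skm)+s\cdot\poly(k/\eps)$ words suffice. The original proof controls the word length with a rank test, a second protocol for inputs of small rank, and a random perturbation analyzed by a theorem of Tao and Vu. A two-line inequality replaces all three.
\item In the column partition model, $\Omega(skm\log(skm))$ bits are necessary. An explicit family of integer matrices and a count of transcripts replace a packing theorem for subspaces and an argument with mutual information.
\end{enumerate}
\end{abstract}

\section{Introduction}

When a data matrix is stored on many machines, the cost of Principal Component Analysis (PCA) is largely the cost of moving data. We consider $s$ machines that talk to a central server. In the \emph{arbitrary partition model} the data matrix is the sum of the machines' matrices. In the \emph{column partition model}, a special case, each machine owns some of the columns.

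Just handing an $m\times k$ answer to every machine takes about $skm$ words. Boutsidis, Woodruff and Zhong~\cite{BWZ16} proved that this is also the cost of finding the answer, up to a term independent of $m$ and $n$, and whatever the condition number of the input. Their protocol is short if messages may contain real numbers. Most of their proof goes into making the messages fit in words of logarithmic length. We show that this part of the proof can be almost entirely removed.

\subsection{Our Results}

We reprove the main theorem of~\cite{BWZ16}, which is Theorem~1 of the arXiv version. The models are defined in Section~\ref{sec:prelim}.

\begin{theorem}[Summary of Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{thm:main}
Let $0<\eps\le1$. In the arbitrary partition model there is a polynomial-time protocol that gives every machine the same $U\in\R^{m\times k}$ with orthonormal columns, such that
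\[
\FS{A-UU\tp A}\le(1+\eps)\FS{A-A_k}
\]
with any desired constant probability below $1$. It communicates $O(skm+s\cdot\poly(k/\eps))$ words of $O(\log(smn/\eps))$ bits.

Conversely, let $s\ge2$, $k\le0.99m$ and $n\ge k+s-1$. In the column partition model, a protocol that achieves this guarantee with constant probability must communicate $\Omega(skm\log(skm))$ bits, even if $1+\eps$ is relaxed to any factor $C\le\poly(skm)$.
\end{theorem}

As in~\cite{BWZ16}, for $n\ge sm$ the lower bound holds even if each machine only has to project its own columns. Our proof of Theorem~\ref{thm:main} needs nothing beyond the singular value decomposition (SVD), Markov's inequality and $4$-wise independent hashing. Table~\ref{tab:compare} compares the two proofs. We do not revisit the results of~\cite{BWZ16} on sparse matrices and on streams.

\begin{table}[h]
\centering\small
\begin{tabular}{p{1.05in}|p{3in}|p{1.7in}}
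Step & In~\cite{BWZ16} & Here\\ \hline
Sketching & Cited from~\cite{CEMMP15} & Proved by second moments (Lemmas~\ref{lem:moment} and~\ref{lem:pcp})\\ \hline
Word length, $\rank(A)\le2k$ & Rank test~\cite{CW09}; a second protocol, using affine embeddings~\cite{CW13} and rank-constrained regression~\cite{FT07} & Lemma~\ref{lem:round}\\ \hline
Word length, $\rank(A)>2k$ & Random noise and the Tao--Vu theorem~\cite{TV07}; singular values of integer matrices~\cite{CW09}; a bound on a pseudoinverse & Lemma~\ref{lem:round} again, with no case distinction\\ \hline
Lower bound & Packing of subspaces~\cite{KT13}; rounding and perturbation of projectors; mutual information & Integer matrices (Lemma~\ref{lem:unique}); counting\\
\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}\label{tab:compare}
\end{table}

\subsection{Technical Overview}

\paragraph{Upper bound.}
The protocol follows the two-sided sketching scheme of~\cite{BWZ16}. Random matrices $T$ and $S$ compress $A$ first to $B=AT$ and then to a small square matrix $M=SB$. The server learns $M$ and computes its top $k$ right singular vectors $V$. The answer is the column span of $BV$. To form this product, the machines must be sent a rounded copy $\hat V$ of $V$.

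In~\cite{BWZ16} the rounding is charged as an additive error, which involves the norm of the pseudoinverse of $BV$ and has to be compared with the optimal cost. The first quantity can be huge and the second tiny. This is the reason for adding noise to $A$, and then for a second protocol on the inputs where noise would spoil the relative error.

Our observation is that the rounding error is already relative. Let $R$ be what is left of $B$ after its columns are projected off the span of $B\hat V$. Then $R\hat V=0$, so $RV=R(V-\hat V)$ is small \emph{compared with $R$ itself} and can be absorbed into the quantity being bounded. No singular value enters, and $O(\log(k/\eps))$ bits per entry of $\hat V$ suffice for every input.

\paragraph{Lower bound.}
One machine holds a large multiple of $\binom{I_k}{H}$ for an integer matrix $H$, and the others hold small fixed matrices. A good subspace determines $H$, so every other machine must see a different transcript for each $H$.

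\subsection{Road Map}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} fixes the model. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.

\section{Related Work}\label{sec:related}

Kannan, Vempala and Woodruff~\cite{KVW14} introduced the arbitrary partition model. They gave a protocol with $O(skm/\eps+sk^2/\eps^4)$ words and a lower bound of $\tilde\Omega(skm)$ bits. The factor $1/\eps$ was removed from the leading term in~\cite{BWZ16}, and we know of no other proof of the resulting word bound. Later work has treated neighboring questions. Huang et al.~\cite{HLZZ21} approach distributed PCA through covariance sketches. Ghadiri et al.~\cite{GLPSWY24} save communication when only the server needs the answer. Wang et al.~\cite{WWXZ26} shorten the encoding of sketches in insertion-only streams by keeping a rank-$k$ part precisely and quantizing the remainder.

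Several of our ingredients come from earlier papers. The two-sided sketch, and the step of rounding $V$, are from~\cite{BWZ16}. The sketching matrix is CountSketch~\cite{CCF04,CW13}, and its variance calculation goes back to~\cite{AMS99,CCF04}. Lemma~\ref{lem:pcp} is the projection-cost preservation property of Cohen et al.~\cite{CEMMP15}. It is known for CountSketch with these parameters (see, e.g.,~\cite{MWZ22}), and our proof condenses the head--tail argument of~\cite{CEMMP15,CYD19,MM20}. Lemma~\ref{lem:round} is, apart from the exact factor, a special case of the structural bound of Boutsidis, Drineas and Magdon-Ismail~\cite[Lemma~3.1]{BDM14}; see also~\cite[Theorem~9.1]{HMT11}. Those bounds were designed for column sampling and random projection. What we add is a two-line proof of this special case and its application to rounding, which settles the word length. In the lower bound, the plan of hiding a subspace on one machine and giving identity matrices to the rest is from~\cite{BWZ16}, and an identity matrix plays a similar role in~\cite{KVW14}.

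\section{Preliminaries}\label{sec:prelim}

\paragraph{Definitions.} We use the models of~\cite{BWZ16}. Throughout, $1\le k<m\le n$.

\begin{definition}[Partition models]
Machine $i\in\{1,\dots,s\}$ holds a matrix $A_i$. In the arbitrary partition model $A=A_1+\dots+A_s$. In the column partition model $A=(A_1\ \cdots\ A_s)$. Machines communicate only with the server. The bits that a machine sends and receives form its \emph{transcript}, and its output is a function of its input, its transcript and the random coins. The cost of a protocol is the total length of the transcripts. A word has $O(\log(smn/\eps))$ bits. Each input entry fits in a word, so after scaling the entries are integers of magnitude at most $\poly(smn/\eps)$.
\end{definition}

As in~\cite{BWZ16}, time is counted in arithmetic operations, and the SVD of a $d\times d$ matrix costs $\poly(d)$. Remark~\ref{rem:bits} discusses bit operations.

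\paragraph{Notation.}
We write $\ip{X}{Y}=\tr(X\tp Y)$, $\F{X}$ for the Frobenius norm, $\|X\|_2$ for the spectral or Euclidean norm, and $\nnz(X)$ for the number of nonzero entries. Projectors are orthogonal. We put $\opt(X)=\FS{X-X_k}$. By the Eckart--Young theorem, $\opt(X)$ is the minimum of $\FS{X-PX}$, and also of $\FS{X-XP}$, over projectors $P$ of rank at most $k$. The second minimum is attained by the projector onto the top $k$ right singular vectors.

\section{Distributed PCA in the arbitrary partition model}\label{sec:upper}

\subsection{Sketches that preserve projection costs}

\begin{definition}[CountSketch]
An $n\times d$ \emph{CountSketch} is a random matrix $T$ whose rows are $4$-wise independent, each uniform on the $2d$ signed standard basis vectors of $\R^d$.
\end{definition}

If $d$ is a power of two, a seed of $O(\log(nd))$ bits describes $T$. Take a random polynomial of degree at most three over a field of size $2^w\ge\max(n,2d)$, evaluate it at $n$ distinct points, and keep $\log_2(2d)$ bits of each value.

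\begin{lemma}[Second moments]\label{lem:moment}
Let $T$ be an $n\times d$ CountSketch and $W=TT\tp-I$. For all fixed matrices $G,X,Y$ of compatible sizes,
\[
\E\,\ip{G}{W}^2\le\frac2d\FS{G}
\qquad\text{and}\qquad
\E\,\FS{XWY}\le\frac2d\FS{X}\FS{Y}.
\]
\end{lemma}
\begin{proof}
The diagonal of $W$ is zero. For $i<j$, the entry $W_{ij}$ is the inner product of rows $i$ and $j$ of $T$, so $\E W_{ij}^2=1/d$. A product of two different entries above the diagonal involves at most four rows, one of them exactly once, so it has mean zero. Therefore
\[
\E\,\ip{G}{W}^2=\frac1d\sum_{i<j}(G_{ij}+G_{ji})^2\le\frac2d\FS{G}.
\]
For the second bound, take $G=xy\tp$ and sum over all rows $x\tp$ of $X$ and all columns $y$ of $Y$.
\end{proof}

\begin{lemma}[Projection costs]\label{lem:pcp}
Fix $\eta>0$ and a matrix $A$ with $n\ge k$ columns, and let $T$ be an $n\times d$ CountSketch. With probability at least $1-50k^2/(d\eta^2)$, every projector $P$ of rank at most $k$ satisfies
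\[
(1-\eta)\FS{(I-P)A}\le\FS{(I-P)AT}\le(1+\eta)\FS{(I-P)A}.
\]
In that case $\opt(AT)\le(1+\eta)\opt(A)$.
\end{lemma}
\begin{proof}
Let $Y\in\R^{n\times k}$ hold the top $k$ right singular vectors of $A$. Put $D=A-AYY\tp$ and $F=D/\F{D}$, with $F=0$ if $D=0$. Given $P$, put $R=(I-P)A$ and $K=RY$. Then $R=KY\tp+(I-P)D$ and $(I-P)K=K$, so
\[
\FS{RT}-\FS{R}=\tr(RWR\tp)
=\ip{K\tp K}{Y\tp WY}+2\ip{K}{DWY}+\ip{D\tp D}{W}-\ip{P}{DWD\tp}.
\]
We have $\F{K}\le\F{R}$, $\F{P}\le\sqrt k$ and, by Eckart--Young, $\F{D}\le\F{R}$. By Cauchy--Schwarz, the expression above is therefore at most $\zeta\FS{R}$ in absolute value, where
\[
\zeta=\F{Y\tp WY}+2\F{FWY}+|\ip{F\tp F}{W}|+\sqrt k\,\F{FWF\tp}
\]
does not depend on $P$. Since $\FS{Y}=k$ and $\F{F}\le1$, Lemma~\ref{lem:moment} and the triangle inequality in $L^2$ give
\[
(\E\,\zeta^2)^{1/2}\le\sqrt{2/d}\,\bigl(k+2\sqrt k+1+\sqrt k\bigr)\le5k\sqrt{2/d}.
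\]
By Markov's inequality, $\Pr[\zeta>\eta]\le50k^2/(d\eta^2)$. For the last claim, take $P$ optimal for $A$.
\end{proof}

\subsection{Rounding costs only a relative error}

The next lemma is deterministic and assumes nothing about the rank or the singular values of $B$.

\begin{lemma}[Rounding]\label{lem:round}
Let $B\in\R^{m\times d}$ and $V,\hat V\in\R^{d\times k}$, where $V\tp V=I$ and $\|V-\hat V\|_2^2\le\eta$. If the range of a projector $P$ contains the columns of $B\hat V$, then
\[
(1-\eta)\FS{(I-P)B}\le\FS{B(I-VV\tp)}.
\]
\end{lemma}
\begin{proof}
Put $R=(I-P)B$. Since $R\hat V=0$, the Pythagorean theorem gives
\[
\FS{R}=\FS{R(V-\hat V)}+\FS{R(I-VV\tp)}\le\eta\FS{R}+\FS{B(I-VV\tp)}.\qedhere
\]
\end{proof}

\subsection{Description of the algorithm}

\noindent{\bf Input:} $A=A_1+\dots+A_s$, the rank $k$, an accuracy $0<\eps\le1$, and a constant failure probability $0<\delta<1$. Let $\eta=\eps/10$, and let $d$ be the least power of two with $d\ge100k^2/(\eta^2\delta)$.

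\medskip
\noindent{\bf Algorithm}
\begin{enumerate}
\item The server broadcasts independent seeds for an $n\times d$ CountSketch $T$ and an $m\times d$ CountSketch $S\tp$.
\item Machine $i$ sends $SA_iT$. The server adds these matrices and obtains $M=SAT$.
\item The server computes the top $k$ right singular vectors $V\in\R^{d\times k}$ of $M$. It broadcasts an integer matrix $Z$ whose entries are within $1$ of those of $dV$.
\item Machine $i$ sends $A_iTZ$. The server broadcasts the sum $X=ATZ$.
\item Each machine runs Gram--Schmidt on the columns of $X$ followed by $e_1,\dots,e_k$, skipping dependent vectors, until it has $k$ orthonormal vectors. These are the columns of $U$.
\end{enumerate}

Step 5 is deterministic, so all machines output the same $U$. Its span contains the columns of $X$, whatever the rank of $X$.

\subsection{Main result}

\begin{theorem}\label{thm:upper}
With probability at least $1-\delta$,
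\begin{equation}\label{eq:goal}
\FS{A-UU\tp A}\le(1+\eps)\FS{A-A_k}.
\end{equation}
The algorithm communicates $O(skm+sk^4/\eps^4)$ words. Machine $i$ performs $O(k\nnz(A_i)+mk^2)+\poly(k/\eps)$ operations, and the server performs $O(skm)+s\cdot\poly(k/\eps)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:upper}}

\paragraph{Proof of Eqn.~(\ref{eq:goal}).}
Let $B=AT$, so that $M=SB$. Apply Lemma~\ref{lem:pcp} to $A$ and $T$, and then, with $T$ fixed, to $B\tp$ and $S\tp$. Each application fails with probability at most $\delta/2$. Assume that neither fails.

Let $P=UU\tp$ and $\hat V=Z/d$. Then $\FS{V-\hat V}\le dk/d^2\le\eta$, and the range of $P$ contains the columns of $B\hat V=X/d$. Hence
\begin{align*}
(1-\eta)^3\FS{(I-P)A}
&\le(1-\eta)^2\FS{(I-P)B} &&\text{(Lemma~\ref{lem:pcp} for $T$)}\\
&\le(1-\eta)\FS{B(I-VV\tp)} &&\text{(Lemma~\ref{lem:round})}\\
&\le\FS{M(I-VV\tp)}=\opt(M) &&\text{(Lemma~\ref{lem:pcp} for $S\tp$; choice of $V$)}\\
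&\le(1+\eta)\opt(B)\le(1+\eta)^2\opt(A) &&\text{(Lemma~\ref{lem:pcp} for $S\tp$, then $T$).}
\end{align*}
Finally, $(1+\eta)^2(1-\eta)^{-3}\le(1-\eta)^{-5}\le(1-\eps/2)^{-1}\le1+\eps$.

\paragraph{Communication complexity.}
Each machine exchanges two seeds and $d^2+dk+2mk$ integers, where $d=O(k^2/\eps^2)$. The entries of $S$ and $T$ lie in $\{0,\pm1\}$, and those of $Z$ have magnitude at most $d+1$. So each of these integers has magnitude $\poly(smn/\eps)$ and fits in a word.

\paragraph{Running time.}
A nonzero entry of $A_i$ affects one entry of $SA_iT$ and one row of $A_iTZ$. Step 5 takes $O(mk^2)$ operations. The server adds up the messages and computes one $d\times d$ SVD. \qed

\begin{remark}[Bit operations]\label{rem:bits}
The time is also polynomial in the bit model. Step 3 needs an orthonormal eigenbasis of the integer matrix $M\tp M$ only to within $1/d$ per entry, and the eigenvalues and eigenvectors of an integer matrix can be computed exactly, as algebraic numbers, in polynomial time~\cite{Cai94}. Step 5 can be done in rational arithmetic, with each column of $U$ stored as a rational vector together with its squared length.
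\end{remark}

\begin{remark}[The low order term]
Theorem~\ref{thm:main} allows any polynomial in $k/\eps$, and we chose the sketch with the shortest analysis. One citation lowers $sk^4/\eps^4$ to $sk^2/\eps^4$. Let the sketches have $O(k)$-wise independent uniform entries $\pm1/\sqrt d$, with $d=O(k/\eta^2)$. The proof of Lemma~\ref{lem:moment} is unchanged. The first term of $\zeta$ may be replaced by $\|Y\tp WY\|_2$, which is at most $\eta/2$ with any desired constant probability by the subspace embedding bound for such matrices~\cite{CW09}. The other three terms have $L^2$ norm $O(\sqrt{k/d})$. The scale $1/\sqrt d$ affects neither $V$ nor $U$, so it can be dropped from the messages.
\end{remark}

\section{Lower bound in the column partition model}\label{sec:lower}

\subsection{Hard instance construction}

Let $s\ge2$ and $C\ge1$, and put $N=skm$ and $L=\lceil6N^2\sqrt C\,\rceil$. For $H\in\{1,\dots,N\}^{(m-k)\times k}$, give machine $1$ the block
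\[
A_1=L\begin{pmatrix}I_k\\H\end{pmatrix}.
\]
Give every other machine the single column $e_m$ in the \emph{first variant}, and the matrix $I_m$ in the \emph{second variant}. Append zero columns to the last block to reach $n$ columns, and call the result $A(H)$. In both variants $\rank A(H)>k$. Zeroing all blocks but the first leaves a matrix of rank $k$, so $\opt(A(H))\le(s-1)m\le N$.

Call an $m\times m$ matrix $Q$ \emph{good for $H$} if $\rank(Q)\le k$ and $\FS{A(H)-QA(H)}\le C\opt(A(H))$.

\subsection{A good matrix identifies the instance}

\begin{lemma}\label{lem:unique}
No matrix $Q$ is good for two different matrices $H$ and $H'$.
\end{lemma}
\begin{proof}
Suppose that $Q$ is good for both, and let $\rho=1/(6N^{3/2})$. Looking only at the first block gives
\[
\left\|(I-Q)\begin{pmatrix}I_k\\H\end{pmatrix}\right\|_{\mathrm F}\le\frac{\sqrt{CN}}{L}\le\rho,
\]
and likewise for $H'$. Choose $r$ such that the $r$-th rows $h$ of $H$ and $h'$ of $H'$ differ. The $k+1$ rows of $Q$ numbered $1,\dots,k,k+r$ are linearly dependent, so $x\tp Q=0$ for some unit vector $x$ supported on these coordinates. Write $u=(x_1,\dots,x_k)$ and $t=x_{k+r}$. Multiplying the two residual matrices on the left by $x\tp$ gives
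\[
\|u+th\|_2\le\rho\qquad\text{and}\qquad\|u+th'\|_2\le\rho.
\]
Since $h-h'$ is a nonzero integer vector, $|t|\le2\rho$. Since $\|h\|_2\le N\sqrt k\le N^{3/2}$, we also get $\|u\|_2\le\rho+2\rho N^{3/2}$. Thus $1\le\|u\|_2+|t|\le5\rho N^{3/2}<1$, a contradiction.
\end{proof}

\subsection{Main argument}

\begin{theorem}\label{thm:lower}
Let $s\ge2$, $k\le0.99m$, $n\ge k+s-1$ and $1\le C\le\poly(skm)$, and let $p>0$ be a constant. Suppose that a protocol in the column partition model, with probability at least $p$, gives every machine a matrix $U$ with $k$ orthonormal columns such that $\FS{A-UU\tp A}\le C\FS{A-A_k}$. Then it communicates $\Omega(skm\log(skm))$ bits on some input whose entries are integers of magnitude $\poly(skm)$.

If $n\ge sm$, the same holds when machine $i$ only has to output $QA_i$, where $Q$ is a projector of rank at most $k$ with $\FS{A-QA}\le C\FS{A-A_k}$.
\end{theorem}
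\begin{proof}
Use the first variant of $A(H)$ for the first claim and the second variant for the second. The entries are integers between $0$ and $LN=\poly(skm)$. When the protocol succeeds, the output of each machine $i\ge2$ determines a matrix that is good for $H$, namely $UU\tp$ or $QI_m$.

By averaging, we can fix all the coins so that the protocol succeeds on a set $\mathcal H$ of at least $pN^{k(m-k)}$ matrices $H$. Consider a machine $i\ge2$. Its input does not depend on $H$, so its output is now a function of its transcript. By Lemma~\ref{lem:unique}, different members of $\mathcal H$ give it different transcripts.

Let $\ell=\lfloor\log_2|\mathcal H|\rfloor-1$. Fewer than $2^\ell\le|\mathcal H|/2$ bit strings are shorter than $\ell$, so the transcript of machine $i$ has average length at least $\ell/2$ over $\mathcal H$. Summing over $i=2,\dots,s$, some $H\in\mathcal H$ costs at least
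\[
\frac{(s-1)\ell}{2}\ \ge\ \frac{s-1}{2}\Bigl(k(m-k)\log_2N-\log_2\frac4p\Bigr)\ =\ \Omega(skm\log(skm))
\]
bits, where we used $m-k\ge m/100$.
\end{proof}

Dividing $A(H)$ by $LN$ changes nothing in the argument. So the bound also holds in the normalization of~\cite{BWZ16}, with entries that are multiples of $1/\poly(skm)$ and have magnitude at most $1$. Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

\end{document}
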